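\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\widetilde T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}

\title{A short proof of cutoff for three $q$--deformed card shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arfaee and Wong proved that, for fixed $q>1$, the short systematic scan, the
$q$--random--to--random shuffle and the $q$--deformed $k$--star transposition
shuffle have $\ell^2$ cutoff at $\frac12(n+\log_q n)$ and total variation cutoff
at $\frac n2$. We give one short proof for all three chains. Each chain is
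bounded above, as an operator, by a weighted average of scans. For
$q$--random--to--random this is Jensen's inequality, so the spectrum of that
shuffle is not needed. The total variation lower bound comes from counting the
cards that cross the middle of the deck, and it narrows the window from
$O(\sqrt n)$ to $O(\log n)$.
\end{abstract}

\section{Introduction}

This paper concerns three Markov chains on $S_n$ that converge to the Mallows
measure: the short systematic scan $K$, the $q$--random--to--random shuffle $R$,
and the $q$--deformed $k$--star transposition shuffle $P$. Each is
multiplication by an element of the Iwahori--Hecke algebra $\mathcal H_q(S_n)$.
Arfaee and Wong \cite{AW} found their cutoff times by working through the three
spectra. We reprove their cutoff theorems from a single description of the
chains. Up to an exponentially small correction, a step of any of them is a
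sweep of Metropolis moves followed by a sweep back, and both sweeps are very
likely to cover most of the deck.

\subsection{History of the problem}

Diaconis and Shahshahani \cite{DS} proved cutoff for random transpositions by
bounding eigenvalues in terms of the first row of a partition. The same plan
gave cutoff for the $k$--star shuffle, in work of Arfaee and Nestoridi
\cite{AN}. It also gave the sharp upper bound of Bernstein and Nestoridi
\cite{BN} for random--to--random, once Dieker and Saliola \cite{DiS} had found
its spectrum.

Diaconis and Ram \cite{DR} carried this method over to the Hecke algebra. They
showed that the short systematic scan mixes in a number of steps between
$\frac n4$ and $\frac n2+\log_q n+O(1)$. Diaconis, Ram and Simper \cite{DRS}
studied the chain on $S_n$ induced by random transvections of
$GL_n(\mathbb F_q)$, which also needs order $n$ steps from the identity. Their
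chain is an affine function of the element $Z_n$ used below. The
$q$--random--to--random shuffle was introduced and diagonalized by
Axelrod-Freed, Brauner, Chiang, Commins and Lang \cite{ABCCL}. That
diagonalization is an input to \cite{AW}, where $P$ is defined and the cutoff
theorems were first proved.

\subsection{Main results}

Fix $q>1$, and put $\theta=q^{-1}$, $[m]=\frac{q^m-1}{q-1}$ and
$[n]!=[1][2]\cdots[n]$. Implied constants depend only on $q$ unless we say
otherwise. The Mallows measure is $\pi(w)=q^{\ell(w)}/[n]!$, where $\ell(w)$
counts the inversions of $w$. Let $\T_w$ be the normalized basis of
$\mathcal H_q(S_n)$, recalled in Section~\ref{sec:hecke}, and let
$\T_i=\T_{s_i}$. The Jucys--Murphy elements are
$J_m=\sum_{i=1}^{m-1}q^{m-1-i}\,\T_{(i\,m)}$, and the three chains are
\begin{align*}
K&=\T_{n-1}\cdots\T_1\,\T_1\cdots\T_{n-1},\\
R&=\frac1{[n]^2}\sum_{i,j=1}^n q^{2n-i-j}\,
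   (\T_i\cdots\T_{n-1})(\T_{n-1}\cdots\T_j),\\
P&=\frac1{[n]}\,I+\frac{q[n-1]}{[n]\sum_{l=1}^k[n-l]}\sum_{l=1}^kJ_{n+1-l},
   \qquad 1\le k\le n-1.
\end{align*}
Empty products equal $I$. The parameter $k$ may depend on $n$, and all estimates
are uniform in $k$. For a chain $X$, let $X_x^t$ be its law after $t$ steps from
$x$, and set
\[
\Delta_n(t)=\Bigl\|\frac{X^t_{\id}}{\pi}-1\Bigr\|_2,
\qquad
d_n(t)=\max_x\|X_x^t-\pi\|_{\TV},
\]
where $\|\cdot\|_2$ is the norm of $\ell^2(\pi)$. Times are nonnegative integers,
and are rounded when necessary. The following three theorems contain
Theorems~1.2, 1.3 and~1.4 of \cite{AW}.

\begin{theorem}[$\ell^2$ cutoff]\label{thm:l2}
Let $X$ be $K$, $R$ or $P$. For $c>0$ put $t^\pm=\frac12(n+\log_q n\pm c)$.
\begin{enumerate}
\item There is a constant $A=A(q)$ such that, if $Aq^{-c}<1$, then
\[
\limsup_{n\to\infty}\ \sup_{t\ge t^+}\Delta_n(t)^2\le\frac{Aq^{-c}}{1-Aq^{-c}}.
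\]
\item If $n$ is large enough, then $\Delta_n(t)^2\ge q^{c-1}/4$ for all
$t\le t^-$.
\end{enumerate}
So $X$ has $\ell^2$ cutoff at $\frac12(n+\log_q n)$ with a bounded window.
\end{theorem}

\begin{theorem}[Worst starting state]\label{thm:worst}
Let $W$ be a finite Coxeter group, and let $X$ be a Markov chain on $W$ that acts
as left multiplication by an element of the Hecke algebra. For each $t$, the
distance $\|X_x^t/\pi-1\|_2$ is largest at $x=\id$.
\end{theorem}

\begin{theorem}[Total variation cutoff]\label{thm:tv}
Let $X$ be $K$, $R$ or $P$. If $n-2t\ge2$, then
\begin{equation}\label{eq:tv}
\|X^t_{\id}-\pi\|_{\TV}
\ \ge\ 1-\frac1{(q-1)(\lfloor n/2\rfloor-t)}
\ \ge\ 1-\frac{n}{(q-1)\binom{n-2t}2}.
\end{equation}
For any sequence $c_n\to\infty$,
\begin{equation}\label{eq:window}
d_n\Bigl(\frac n2-c_n\Bigr)\to1,
\qquad
d_n\Bigl(\frac n2+\frac12\log_q n+c_n\Bigr)\to0.
\end{equation}
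In particular $d_n(\frac n2-\alpha\sqrt n)\to1$ and
$d_n(\frac n2+\alpha\sqrt n)\to0$ for every $\alpha>0$.
\end{theorem}

The last bound in \eqref{eq:tv} is the one proved in \cite{AW}. The first gives a
window of order at most $\log n$. We do not settle the conjecture of \cite{AW} on
the exact position of the cutoff inside this window.

We keep the outline of \cite{DR,AW}. The upper bound uses the character formula
with partitions grouped by their first row, the $\ell^2$ lower bound uses the
partition $(n-1,1)$, and the total variation lower bound uses a set that the
chain cannot reach. The estimates within this outline are different.
\begin{itemize}
\item An operator inequality (Lemma~\ref{lem:sweeps}) replaces the
diagonalization of $R$ in \cite{ABCCL}.
\item One eigenvalue bound (Lemma~\ref{lem:eig}) covers every chain, every $k$
and every partition. It replaces the extremal tableaux and the case analysis of
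\cite{AW}, and it turns the spectral sum into a geometric series.
\item One family of test vectors (Lemma~\ref{lem:test}) replaces the three
separate $\ell^2$ lower bounds.
\item A count of cards crossing the middle of the deck replaces the Demazure
product, the limit $\theta=0$ and the moments of $\ell$.
\end{itemize}
The only outside input is the classical representation theory stated in
Theorem~\ref{thm:reps}, which \cite{AW} also uses.

\subsection{Organization}

Section~\ref{sec:background} recalls the Hecke algebra and its representations,
and proves Theorem~\ref{thm:worst}. The two halves of Theorem~\ref{thm:l2} are
proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and
Theorem~\ref{thm:tv} is proved in Section~\ref{sec:tv}.

\section{Background and Preliminaries}\label{sec:background}

\subsection{The Hecke algebra and Metropolis moves}\label{sec:hecke}

Let $s_i=(i\ \ i+1)$. The algebra $H=\mathcal H_q(S_n)$ has a basis
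$\{\T_w\}_{w\in S_n}$ over $\mathbb C$, with $\T_{\id}=I$ and
\begin{equation}\label{eq:rule}
\T_i\T_w=
\begin{cases}
\T_{s_iw},&\ell(s_iw)>\ell(w),\\
(1-\theta)\T_w+\theta\,\T_{s_iw},&\ell(s_iw)<\ell(w).
\end{cases}
\end{equation}
The product $\T_w\T_i$ obeys the same rule with $ws_i$ in place of $s_iw$. We
identify a measure $\mu$ with $\sum_w\mu(w)\T_w$. Then \eqref{eq:rule} is a
Metropolis move for $\pi$ \cite[Theorem~4.3]{DR}. A probability measure $X\in H$
defines a Markov chain by left multiplication, and $X_x^t=X^t\T_x$.

Give $H$ the inner product
$\langle\mu,\nu\rangle=\sum_w\mu(w)\overline{\nu(w)}/\pi(w)$, so that
$\|\mu-\pi\|=\|\mu/\pi-1\|_2$. Multiplication by $\T_i$, on either side,
satisfies detailed balance for $\pi$. It therefore fixes $\pi$ and is
self-adjoint. It is also a contraction, since $(\T_i-I)(\T_i+\theta I)=0$. All of
this holds for any finite Coxeter group, with $\pi(w)$ proportional to
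$q^{\ell(w)}$.

The next proof plays right multiplication against left multiplication, a familiar
device for walks on Hecke algebras; see \cite{Bu}.

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
The element $\T_x$ is a product of generators, so right multiplication by $\T_x$
is a contraction that fixes $\pi$. Hence
$\|X^t\T_x-\pi\|=\|(X^t-\pi)\T_x\|\le\|X^t-\pi\|$.
\end{proof}

Averaging this inequality over $x\sim X$ shows that $\Delta_n(t)$ is
nonincreasing in $t$. By Theorem~\ref{thm:worst} and Cauchy--Schwarz,
\begin{equation}\label{eq:tvl2}
2\,d_n(t)\le\Delta_n(t).
\end{equation}

\subsection{Representations and generic degrees}

For a partition $\lambda$ of $n$, let $d_\lambda$ be the number of standard Young
tableaux of shape $\lambda$. If the entry $m$ of a tableau $S$ is in row $r$ and
column $r'$, its content is $c_m(S)=r'-r$. For a box $\square$ of $\lambda$, let
$\arm(\square)$ and $\leg(\square)$ count the boxes to its right and below it.
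Parts (1) and (2) below belong to the seminormal form \cite{Ho,Mu,Ra}. Part (3) is
Proposition~4.8(a) and formula~(7.1) of \cite{DR}.

\begin{theorem}\label{thm:reps}
The algebra $H$ is semisimple. Its irreducible modules $S^\lambda$ are indexed by
the partitions of $n$, and $S^\lambda$ has a basis $\{v_S\}$, indexed by the
standard tableaux of shape $\lambda$, with the following properties.
\begin{enumerate}
\item $J_mv_S=[c_m(S)]\,v_S$.
\item $\T_iv_S=v_S$ whenever $i$ and $i+1$ are in the same row of $S$.
\item Let $\chi^\lambda$ be the character of $S^\lambda$. If the chain $X\in H$ is
reversible for $\pi$, then
\begin{equation}\label{eq:plancherel}
\Delta_n(t)^2=\sum_{\lambda\ne(n)}t_\lambda\,\chi^\lambda(X^{2t}),
\qquad
t_\lambda=[n]!\prod_{\square\in\lambda}
\frac{q^{\leg(\square)}}{[\arm(\square)+\leg(\square)+1]}.
\end{equation}
\end{enumerate}
\end{theorem}

We realize each $S^\lambda$ as a left ideal of $H$. It then carries an inner
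product in which the $\T_i$ are self-adjoint contractions. The $J_m$ are
self-adjoint and a tableau is determined by its contents, so the $v_S$ are
orthogonal. We scale them to have norm one. For self-adjoint $X$ and $Y$, the
notation $X\preceq Y$ means that $\langle Xv,v\rangle\le\langle Yv,v\rangle$ for
all $v\in H$, and hence for all $v$ in each $S^\lambda$.

\begin{remark}
Part (1) diagonalizes $P$, as in \cite[Theorem~1.1]{AW}. The eigenvalue on $v_S$
is obtained by writing $[c_m(S)]$ for $J_m$ in the definition of $P$. It depends
only on $\lambda$ and on the shape $\mu$ filled by $1,\dots,n-k$. Exactly
$d_\mu d_{\lambda/\mu}$ tableaux give the pair $(\lambda,\mu)$, where
$d_{\lambda/\mu}$ counts standard skew tableaux.
\end{remark}

\section{Bounding the eigenvalues}\label{sec:upper}

\subsection{The three shuffles as sweeps}

For $1\le m\le n$, define the sweep and the scan of the first $m$ positions by
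\[
C_m=\T_1\T_2\cdots\T_{m-1},\qquad K_m=C_m^*C_m=\T_{m-1}\cdots\T_1\,\T_1\cdots\T_{m-1}.
\]
We need the standard identity
\begin{equation}\label{eq:JM}
q^{m-1}K_m=I+(q-1)J_m,
\qquad\text{which gives}\qquad
q^{m-1}K_m\,v_S=q^{c_m(S)}v_S .
\end{equation}
Both sides of the identity equal $I$ when $m=1$, and both obey the recursion
$Y_{m+1}=q\,\T_mY_m\T_m$. For the right side this follows from
$J_{m+1}=q\,\T_mJ_m\T_m+\T_m$ and $q\,\T_m^2=(q-1)\T_m+I$.

For $1\le k\le n$, define the weighted average of scans
\[
Z_k=\frac1{\sigma_k}\sum_{m=n-k+1}^n q^{m-1}K_m,
\qquad
\sigma_k=\sum_{m=n-k+1}^n q^{m-1}.
\]
Since the $C_m$ are contractions, $0\preceq Z_k\preceq I$.

Conjugation by the reversal permutation exchanges $s_i$ and $s_{n-i}$, preserves
$\pi$ and fixes $\id$. So the automorphism $\T_i\mapsto\T_{n-i}$ of $H$ changes
none of the distances under study. \emph{From now on $R$ denotes the image of the
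$q$--random--to--random shuffle under this automorphism.}

\begin{lemma}\label{lem:sweeps}
Let $\varepsilon_n=n/(q^{n-1}-1)$ and $B=\frac1{[n]}\sum_{m=1}^nq^{m-1}C_m$. Then
\begin{equation}\label{eq:forms}
K=Z_1,\qquad R=B^*B,\qquad P=(1+\varepsilon)Z_k-\varepsilon I
\quad\text{for some }\varepsilon\in[0,\varepsilon_n].
\end{equation}
Each of the three chains $X$ is self-adjoint and satisfies
$-\varepsilon_nI\preceq X\preceq Z_k$ for some $1\le k\le n$.
\end{lemma}

\begin{proof}
The formula for $K$ is its definition. The automorphism sends
$q^{n-j}\,\T_{n-1}\cdots\T_j$ to $q^{m-1}C_m$ with $m=n+1-j$, which gives the
formula for $R$. For $P$, use \eqref{eq:JM} together with $q[n-1]=[n]-1$ and
$(q-1)\sum_{l=1}^k[n-l]=\sigma_k-k$ to get
\[
P=\frac1{[n]}\,I+\Bigl(1-\frac1{[n]}\Bigr)\frac{\sigma_kZ_k-kI}{\sigma_k-k}
=(1+\varepsilon)Z_k-\varepsilon I,
\qquad
\varepsilon=\frac{k-\sigma_k/[n]}{\sigma_k-k}.
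\]
Here $0\le\varepsilon\le\varepsilon_n$, because $\sigma_k\le[n]$ and
$\sigma_k-k\ge q^{n-1}-1$.

The inequalities for $K$ and $P$ now follow from $0\preceq Z_k\preceq I$. For $R$,
the weights $q^{m-1}/[n]$ sum to one, so Jensen's inequality gives
\[
0\le\langle Rv,v\rangle
=\Bigl\|\sum_{m=1}^n\frac{q^{m-1}}{[n]}\,C_mv\Bigr\|^2
\le\sum_{m=1}^n\frac{q^{m-1}}{[n]}\,\|C_mv\|^2
=\langle Z_nv,v\rangle. \qedhere
\]
\end{proof}

\subsection{Upper bound for the three shuffles}

It remains to bound the eigenvalues of $Z_k$ and the weights in
\eqref{eq:plancherel}. Put $\kappa=\frac1{q-1}\max_{g\ge0}\,(g+2)\theta^g$, which
is finite.

\begin{lemma}\label{lem:eig}
If $\lambda_1=n-j$ with $j\ge1$, then every eigenvalue of $Z_k$ on $S^\lambda$ is
at most $\theta^je^{\kappa j/n}$.
\end{lemma}

\begin{proof}
By \eqref{eq:JM}, the eigenvalue on $v_S$ is
$\sigma_k^{-1}\sum_{m>n-k}q^{c_m(S)}$. In a nonempty row $r$, the entries greater
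than $n-k$ have distinct contents, none larger than $\lambda_r-r$, and there are
at most $k$ of them. Their contribution to the sum is therefore at most
\[
q^{\lambda_r-r}(1+\theta+\dots+\theta^{k-1})=q^{\lambda_r-r+1-n}\,\sigma_k .
\]
Let $g=\lambda_1-\lambda_2$. Summing over the rows bounds the eigenvalue by
\[
\theta^j+\sum_{r\ge2}\theta^{j+g+r-1}=\theta^j\Bigl(1+\frac{\theta^g}{q-1}\Bigr)
\le\theta^j\Bigl(1+\frac{\kappa}{g+2}\Bigr).
\]
Finally $n=g+\lambda_2+j\le g+2j\le(g+2)j$, so $\kappa/(g+2)\le\kappa j/n$.
\end{proof}

\begin{lemma}\label{lem:weights}
For $1\le j\le n-1$, we have
$\sum_{\lambda_1=n-j}t_\lambda d_\lambda\le(n[n])^j$.
\end{lemma}

\begin{proof}
Since $[a+b]\ge q^b[a]$ for $a,b\ge0$, the factor of $\square$ in
\eqref{eq:plancherel} is at most $1/[\arm(\square)+1]\le1$. Keeping only the first
row gives $t_\lambda\le[n]!/[n-j]!\le[n]^j$.

A standard tableau with $j$ entries below its first row is determined by these
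entries and their rows. The $i$th smallest of them lies in one of the rows
$2,\dots,i+1$. Hence $\sum_{\lambda_1=n-j}d_\lambda\le\binom nj\,j!\le n^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l2}(1)]
As $\Delta_n$ is nonincreasing, we may take $t=\lceil t^+\rceil$. Let $n$ be so
large that $n\le2t\le2n$ and $\varepsilon_n\le1$. If $\lambda_1=n-j$, then
Lemmas~\ref{lem:sweeps} and~\ref{lem:eig} place every eigenvalue $\beta$ of $X$ on
$S^\lambda$ in $[-\varepsilon_n,\ \theta^je^{\kappa j/n}]$. So
$\beta^{2t}\le(e^{2\kappa}\theta^{2t})^j+\varepsilon_n^{\,n}$.

At time $0$, formula \eqref{eq:plancherel} reads
$\sum_{\lambda\ne(n)}t_\lambda d_\lambda=\Delta_n(0)^2=[n]!-1$. Together with
Lemma~\ref{lem:weights}, this gives
\[
\Delta_n(t)^2\le\sum_{j=1}^{n-1}\bigl(e^{2\kappa}\,n[n]\,\theta^{2t}\bigr)^j
+[n]!\,\varepsilon_n^{\,n}.
\]
We have $[n]!\le n!\,q^{\binom n2}\le(nq^{n/2})^n$ and
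$\varepsilon_n=O(n\theta^n)$, so the last term tends to $0$. Since
$\theta^{2t}\le q^{-n-c}/n$ and $[n]\le q^n/(q-1)$, the ratio of the geometric
series is at most $Aq^{-c}$, where $A=e^{2\kappa}/(q-1)$.
\end{proof}

\section{\texorpdfstring{$\ell^2$}{l2} lower bound}\label{sec:lower}

For $2\le b\le n$, let $v_b$ be the basis vector of $S^{(n-1,1)}$ whose tableau has
$b$ in its second row. All long sweeps act on $v_b$ in the same way, which lets us
treat the three chains together.

\begin{lemma}\label{lem:test}
Let $X$ be $K$, $R$ or $P$. Uniformly in $2\le b\le n/2$,
\[
\langle Xv_b,v_b\rangle=\theta+O(\theta^{n/2}).
\]
\end{lemma}

\begin{proof}
Since $I=C_1^*C_1$, expanding \eqref{eq:forms} gives
\begin{equation}\label{eq:expand}
X=\sum_{l,m=1}^na_{lm}\,C_l^*C_m,\qquad a_{lm}\in\mathbb R,\qquad\sum_{l,m}a_{lm}=1 .
\end{equation}
In both $Z_k$ and $B$, the index $m$ has weight at most $q^{m-n}$, and
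$\varepsilon_n=O(\theta^{n/2})$. So the sum of $|a_{lm}|$ over the pairs with
$\min(l,m)\le n/2$ is $O(\theta^{n/2})$. For these pairs we use only
$|\langle C_mv_b,C_lv_b\rangle|\le1$.

By Theorem~\ref{thm:reps}(2), $\T_iv_b=v_b$ for all $i>b$. Thus $C_mv_b=C_nv_b$ for
all $m>n/2$. The entry $n$ has content $n-2$, so for $l,m>n/2$ identity
\eqref{eq:JM} gives
\[
\langle C_mv_b,C_lv_b\rangle=\langle K_nv_b,v_b\rangle=\theta .
\]
Summing with the weights $a_{lm}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l2}(2)]
The terms of \eqref{eq:plancherel} are nonnegative, and
$t_{(n-1,1)}=q[n-1]\ge q^{n-1}$. Also $\langle X^{2t}v,v\rangle\ge\langle
Xv,v\rangle^{2t}\ge0$ for every unit vector $v$, by the spectral theorem and
Jensen's inequality. Hence
\[
\Delta_n(t)^2\ge q^{n-1}\sum_{2\le b\le n/2}\langle Xv_b,v_b\rangle^{2t}
\ge q^{n-1}\bigl(\lfloor n/2\rfloor-1\bigr)\,\theta^{2t}\,
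\bigl(1-O(\theta^{n/2})\bigr)^{2t}.
\]
For large $n$ and $t\le t^-$ we have $t\le n$, so the last factor is $1-o(1)$.
Moreover $\theta^{2t}\ge q^{c-n}/n$. Therefore
$\Delta_n(t)^2\ge(\frac12-o(1))\,q^{c-1}$, which exceeds $q^{c-1}/4$ for large $n$.
\end{proof}

\section{Total variation lower bound}\label{sec:tv}

Regard $w(i)$ as the position of card $i$. Let $a=\lfloor n/2\rfloor$ and
\[
h(w)=\#\{i\le a:\ w(i)\le a\}.
\]
This counts the cards from the top half of the ordered deck that are in the top
half of $w$. It is the midpoint value of the height function used for exclusion
processes and biased shuffles, for instance in \cite{LL}.

\begin{lemma}\label{lem:speed}
A step of $K$, $R$ or $P$ decreases $h$ by at most one.
\end{lemma}

\begin{proof}
By \eqref{eq:expand}, any transition of $X$ is a transition of some $C_l^*C_m$. By
\eqref{eq:rule}, it has the form $w\mapsto uw$, where $u$ is the product of a
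subword of $s_{n-1}\cdots s_1s_1\cdots s_{n-1}$. Write $u=u_1u_2u_3$, where $u_2$
uses letters $s_i$ with $i\le a$, and $u_1,u_3$ use letters with $i>a$. Then $u_1$
and $u_3$ preserve $\{1,\dots,a\}$, while $u_2$ preserves $\{1,\dots,a+1\}$. So $u$
sends at most one element of $\{1,\dots,a\}$ outside that set.
\end{proof}

The stationary mean of $h$ is bounded using the classical sequential description
of the Mallows measure; see \cite[Section~2e]{DR}.

\begin{lemma}\label{lem:mean}
$\mathbb E_\pi h\le\frac1{q-1}$.
\end{lemma}

\begin{proof}
Let $r_i=\#\{l\ge i:\ w(l)\le w(i)\}$. The map $w\mapsto(r_1,\dots,r_n)$ is a
bijection onto $\prod_i\{1,\dots,n-i+1\}$, and $\ell(w)=\sum_i(r_i-1)$. Hence
$\pi(r_i=r)=q^{r-1}/[n-i+1]$ for $1\le r\le n-i+1$. Since $r_i\le w(i)$ and
$n\ge2a$, for $i\le a$ we get
\[
\pi\bigl(w(i)\le a\bigr)\le\frac{[a]}{[n-i+1]}\le\theta^{\,n-i+1-a}\le\theta^{\,a+1-i}.
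\]
The sum over $i\le a$ is at most $\theta+\theta^2+\cdots=\frac1{q-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Suppose that $n-2t\ge2$, so that $a-t\ge1$. Since $h(\id)=a$,
Lemma~\ref{lem:speed} shows that $X^t_{\id}$ is supported on $\{h\ge a-t\}$. By
Lemma~\ref{lem:mean} and Markov's inequality, this set has $\pi$--measure at most
$\frac1{(q-1)(a-t)}$. This is the first inequality of \eqref{eq:tv}. The second
holds because
\[
a-t\ge\frac{n-2t-1}2\ge\frac1n\binom{n-2t}2 .
\]
The first limit in \eqref{eq:window} follows from \eqref{eq:tv}. The second follows
from \eqref{eq:tvl2} and Theorem~\ref{thm:l2}(1), in which $c$ may be taken
arbitrarily large. The last assertion follows since $\log_q n=o(\sqrt n)$.
\end{proof}

\end{document}
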